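\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the Exact Minimum Degree Threshold for the Connectivity of Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alon, Defant, and Kravitz asked which lower bounds $\delta_1\le\delta_2$ on the minimum degrees of two connected $n$-vertex graphs $X$ and $Y$ force the friends-and-strangers graph $\FS(X,Y)$ to be connected. Work of Bangachev, of Mawhinney, and of Lai, You, Zhang, and Zhao shows that $2\delta_1+3\delta_2\ge 3n-1$ suffices, but this condition can differ from the known constructions by a term linear in $n$. We answer the question exactly, with no error term, whenever $\delta_1$ exceeds an absolute constant. In particular, the whole region above the constructions of Bangachev and Mawhinney forces connectivity. As a corollary, for large $n$ the symmetric threshold $d_n$ equals $\lfloor 3n/5\rfloor-1$ if $n\equiv 2\pmod 5$ and $\lfloor 3n/5\rfloor$ otherwise. The main step is a structure theorem: if $\delta_1+\delta_2\ge n+\eps\delta_1$ and $\delta_1$ is large, then $\FS(X,Y)$ is disconnected only when $X$ and $Y$ split into matching parts between which no swap is possible.
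\end{abstract}

\section{Introduction}
\subsection{Background}

\begin{definition}[Defant and Kravitz \cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has one vertex for each bijection $\sigma:V(X)\to V(Y)$. It joins $\sigma$ to $\sigma\circ(x\;y)$ whenever $xy\in E(X)$ and $\sigma(x)\sigma(y)\in E(Y)$.
\end{definition}

We regard the vertices of $X$ as \emph{positions}, the vertices of $Y$ as \emph{people}, and the bijections as \emph{configurations}. Two distinct people are \emph{friends} if they are adjacent in $Y$ and \emph{strangers} otherwise. An edge of $\FS(X,Y)$ is a \emph{swap} of two friends who stand on adjacent positions.

The connectivity of $\FS(X,Y)$ has been studied when one of the graphs is fixed \cite{Wilson,DK,DDLW}, when both are random \cite{ADK}, and when both have large minimum degree \cite{ADK,Ban,Jeong,Maw,LYZZ}. We work in the last setting. Its bipartite version was completed by Jeong \cite{Jeong}, so we consider only arbitrary graphs.

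\subsection{Main Results}
\subsubsection{The Threshold}

Given $n$, call a pair of integers $(\delta_1,\delta_2)$ \emph{forcing} if $\FS(X,Y)$ is connected for all connected $n$-vertex graphs $X,Y$ with minimum degrees $\delta(X)\ge\delta_1$ and $\delta(Y)\ge\delta_2$. Since $\FS(X,Y)\cong\FS(Y,X)$, we take $\delta_1\le\delta_2$.

\begin{problem}[{\cite{ADK}, \cite[Problem 1.3]{Ban}}]\label{prob}
Which pairs $(\delta_1,\delta_2)$ are forcing?
\end{problem}

The main theorem of Bangachev \cite[Theorem 1.4]{Ban} is that $2\delta_1+3\delta_2\ge3n$ suffices when $\delta_1>n/2$ and $n\ge6$. Mawhinney \cite{Maw} removed the assumption $\delta_1>n/2$, as Bangachev had conjectured. Lai, You, Zhang, and Zhao \cite{LYZZ} replaced $3n$ by $3n-1$. They also disproved \cite[Conjecture 8.2]{Ban}, according to which this line is everywhere tight up to an additive constant.

The known constructions show that a pair is not forcing when $(\delta_1/n,\delta_2/n)$ approaches an interior point of one of two sets:
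\begin{itemize}
\item the \emph{staircase} of points $(\alpha,\beta)$ with $\alpha\le 3/k$ and $\beta\le 1-2/k$ for some integer $k\ge5$, due to Alon, Defant, and Kravitz \cite{ADK} for $k=5$ and to Bangachev \cite{Ban} in general;
\item the \emph{triangle} with vertices $(\frac12,\frac35)$, $(\frac12,\frac58)$, $(\frac{23}{45},\frac35)$, which Mawhinney \cite{Maw} obtained from weighted graphs.
\end{itemize}
Mawhinney leaves open the region between these sets and the line, and expects weighted graphs to give further examples. We show that no construction of any kind enlarges these sets, and we find the exact boundary.

\begin{theorem}\label{main}
There is an absolute constant $\delta_0$ with the following property. Let $\delta_0\le\delta_1\le\delta_2\le n-1$, and put
\[a=\delta_1+1,\qquad b=n-1-\delta_2.\]
Then $(\delta_1,\delta_2)$ is forcing if and only if both of the following statements are false.
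\begin{itemize}
\item[\textup{(A)}] Some integer $k\ge5$ satisfies $ka\le 3n$ and $2n\le kb$ and falls under neither of the exceptions
\begin{itemize}
\item[\textup{(E1)}] $b$ is odd, $k\equiv2\pmod 4$, and $2n=kb$;
\item[\textup{(E2)}] $2a=3b-1$ and $3n-ka$ is odd.
\end{itemize}
\item[\textup{(B)}] $5b/2<n<2a$ and $n\ge 3a-2\lfloor 2b/3\rfloor$.
\end{itemize}
\end{theorem}

Put $\alpha=(\delta_1+1)/n$ and $\beta=(\delta_2+1)/n$. Then (A) places $(\alpha,\beta)$ in the staircase, while (B) gives $\alpha>1/2$, $\beta>3/5$, and $9\alpha+4\beta\le7$. Hence:

\begin{corollary}
If $\delta_0\le\delta_1\le\delta_2\le n-1$ and $\big(\frac{\delta_1+1}{n},\frac{\delta_2+1}{n}\big)$ lies in neither the staircase nor the closed triangle, then $(\delta_1,\delta_2)$ is forcing.
\end{corollary}

Let $d_n$ be the least $d$ such that $\FS(X,Y)$ is connected whenever $\delta(X),\delta(Y)\ge d$. By \cite{ADK,Ban}, $3n/5-2\le d_n\le\lceil 3n/5\rceil$. When $\delta_1=\delta_2>n/2$, we have $b=n-a$. Statement (B) is then false, and (A) says exactly that $5a\le3n$ and $5a\ne 3n-1$. This gives:

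\begin{corollary}
For all sufficiently large $n$,
\[d_n=\begin{cases}\lfloor 3n/5\rfloor-1&\text{if }n\equiv2\pmod5,\\ \lfloor 3n/5\rfloor&\text{otherwise.}\end{cases}\]
\end{corollary}

Some lower bound on $\delta_1$ is needed in Theorem \ref{main}. For $n=6$ and $\delta_1=\delta_2=3$, both (A) and (B) are false, yet $\FS(K_{3,3},K_{3,3})$ is disconnected by parity \cite{DK}. Our $\delta_0$ is effective but very large, and we do not find the exact threshold for $\delta_1<\delta_0$. In that range the least forcing $\delta_2$ is $n-O(1)$, by monotonicity and (A) with $a=\delta_0+1$ and $b=2a$.

\subsubsection{The Structure of Disconnected Examples}

\begin{definition}
A \emph{frozen partition} of $(X,Y)$ consists of partitions $V(X)=S_1\sqcup\dots\sqcup S_m$ and $V(Y)=P_1\sqcup\dots\sqcup P_m$, with $m\ge2$ and $|S_i|=|P_i|>0$, such that for all $i\ne j$, either $X$ has no edge between $S_i$ and $S_j$ or $Y$ has no edge between $P_i$ and $P_j$.
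\end{definition}

Swaps preserve the property that $\sigma(S_i)=P_i$ for all $i$, so a frozen partition disconnects $\FS(X,Y)$. Our main tool is a converse.

\begin{theorem}\label{structure}
For every $\eps>0$, the following holds when $\delta_1$ is sufficiently large. Suppose that $\delta_1\le\delta_2$ and $\delta_1+\delta_2\ge n+\eps\delta_1$. Let $X$ and $Y$ be connected $n$-vertex graphs with $\delta(X)\ge\delta_1$ and $\delta(Y)\ge\delta_2$. Then $\FS(X,Y)$ is disconnected if and only if $(X,Y)$ has a frozen partition.
\end{theorem}

We prove Theorem \ref{structure} in Section 3. It reduces Problem \ref{prob} to a question about weighted graphs, which we answer in Sections 4 and 5.

\section{Preliminaries}
\subsection{Terminology and Notation}

\begin{itemize}
\item $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$, and $N_S[v]=N[v]\cap S$. The subgraph of $G$ induced on $S$ is $G|_S$.
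\item Distinct vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.
\item A swap is \emph{inside} a set of positions if both positions involved belong to that set.
\item $\Star_m$ is $K_{1,m-1}$, and $\Star^+_m$ is $\Star_m$ with an edge added between two leaves.
\item $F$ is the $7$-vertex graph obtained from $K_4$ by subdividing once each of the three edges at one vertex. It has a \emph{center}, three \emph{middle vertices}, and three \emph{triangle vertices}.
\end{itemize}

\begin{definition}
An \emph{$(n,a,b)$-weighting} of a graph $R$ assigns positive integer weights $w_i$ with sum $n$ to its vertices so that
\[w(N[i])\ge a\quad\text{and}\quad w(N(i))\le b\qquad\text{for all }i\in V(R).\]
Here $w(A)=\sum_{j\in A}w_j$.
\end{definition}

This is an integer counterpart of the weighted constructions in \cite{Maw}.

\subsection{Related Results}

We need the theorem of Wilson and its extension by Defant and Kravitz only for $3$-connected graphs, where there are no exceptional cases. The idea of applying them inside closed neighborhoods comes from \cite{ADK,Ban}.

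\begin{theorem}[{\cite[Theorem 1]{Wilson}, \cite[Remark 2.8]{DK}}]\label{wilson}
Let $G$ be a $3$-connected graph on $m$ vertices. Then $\FS(\Star_m^+,G)$ is connected. If $G$ is not bipartite, then $\FS(\Star_m,G)$ is connected.
\end{theorem}

\begin{theorem}[Mader \cite{Mader}]\label{mader}
For every positive integer $k$, a graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{theorem}

We also use the elementary fact that a $k$-connected graph remains $k$-connected after adding a vertex with at least $k$ neighbors.

\section{Frozen Partitions: Theorem \ref{structure}}

Fix $0<\eps<1$ and graphs $X,Y$ as in Theorem \ref{structure}. Write $d=\delta_1$ and $b=n-1-\delta_2$. Throughout this section $d$ is large in terms of $\eps$, and implicit constants depend only on $\eps$. Each person has at most $b$ strangers, and
\begin{equation}\label{basic}
d-b-1\ge\eps d,\qquad n\ge d+b+1.
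\end{equation}
In particular, \emph{each person has at least $\eps d$ friends among any $d$ people}. Set
\[r=\lceil\eps^2d/1000\rceil,\qquad \xi=20r/\eps\le\eps d/40.\]

We first show that a small, well-connected group of people can travel through $X$ and carry others with it. We then cover $X$ by regions in which such groups operate, making the regions as large as possible, and derive the frozen partition from maximality.

\subsection{Cores and Their Movement}

\begin{definition}
Let $Q$ be a set of people.
\begin{itemize}
\item A \emph{base} of $Q$ is a set $P\subseteq Q$ such that $|P|\le2d$, the graph $Y|_P$ is $r$-connected, and every member of $Q$ has at least $r$ friends in $P$.
\item A \emph{core} of $Q$ is a set $T\subseteq Q$ such that $|T|\le d^{1/4}$, the graph $Y|_T$ is $4$-connected, and every member of $Q$ has at least $4$ friends in $T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{core}
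If $P$ is a base of $Q$ and $W$ is a set of at most $\sqrt d$ people, then $P\setminus W$ contains a core of $Q$ of size $O(d^{1/5})$.
\end{lemma}

\begin{proof}
Let $P'=P\setminus W$. Then $Y|_{P'}$ is $\lceil r/2\rceil$-connected, and $|N(q)\cap P'|\ge r/2$ for all $q\in Q$. All but at most $2d(b+1)\le 2d^2$ people are friends with every member of $P'$, so there are at most $2d^2+1$ distinct sets $N(q)\cap P'$.

Select each member of $P'$ independently with probability $d^{-9/10}$. By Chernoff's bound, a given set $N(q)\cap P'$ contains fewer than four selected people with probability $\exp(-\Omega(d^{1/10}))$. By Markov's inequality and a union bound, there is therefore a set $T_0\subseteq P'$ of size at most $4d^{1/10}$ in which every member of $Q$ has at least four friends.

By Menger's theorem, any two members of $T_0$ are joined in $Y|_{P'}$ by at least $r/2$ internally disjoint paths. Since $|P'|\le2d$, the four shortest of these have length $O(1)$. Let $T$ be the union of these four paths over all pairs, so that $|T|=O(d^{1/5})$. If at most three people are deleted from $T$, the remaining members of $T_0$ lie in one component, and everyone else has a friend among them. Thus $Y|_T$ is $4$-connected.
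\end{proof}

\begin{definition}
Let $S$ be a set of positions.
\begin{itemize}
\item A \emph{hub} of $S$ is a position in $S$ with at least $\sqrt d$ neighbors in $S$.
\item $S$ is \emph{navigable} if its hubs induce a connected graph and $S$ is the union of the sets $N_S[x]$ over all hubs $x$.
\item $S$ is \emph{fluid} in a configuration $\sigma$ if any $d^{1/3}$ or fewer people of $\sigma(S)$ can be brought simultaneously to any prescribed distinct positions of $S$ by swaps inside $S$.
\end{itemize}
\end{definition}

To check navigability, it is enough to find some connected set of hubs whose closed neighborhoods cover $S$. Since swaps are reversible, fluidity is unaffected by swaps inside $S$ or inside its complement.

\begin{lemma}\label{local}
Let $x$ be a hub of $S$, and suppose that a core $T$ of $\sigma(S)$ stands on $N_S[x]$. Let $z$ be at distance at most two from $x$ in $X|_S$, and put $B=N_S[x]\cup\{z\}$.
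\begin{itemize}
\item[\textup{(a)}] Any $\sqrt d-3$ or fewer people on $B$ can be brought to prescribed distinct positions of $B$ by swaps inside $B$.
\item[\textup{(b)}] If $Y|_T$ contains two disjoint triangles, then swaps inside $B$ realize every rearrangement of the people on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $G=Y|_{\sigma(B)}$ is $4$-connected. Let $X_0$ be the tree on $B$ consisting of the star centered at $x$ on $N_S[x]$ and, if $z\notin N[x]$, one edge $yz$ with $y\in N_S[x]$. For (b), let $X_1=X_0$. For (a), choose two leaves $z_1,z_2$ of $X_0$ that are adjacent to $x$ and are not prescribed positions, and let $X_1=X_0+z_1z_2$.

We claim that $\FS(X_1,G)$ is connected. If $z\in N[x]$, this is Theorem \ref{wilson}. Otherwise we use a standard argument for adding a leaf; see \cite{DDLW} and \cite[Lemma 3.3]{LYZZ}. For each $q\in V(G)$, the graph $G-q$ is $3$-connected, and in (b) it contains a triangle. By Theorem \ref{wilson}, all configurations with $q$ on $z$ lie in one component. If $q$ and $q'$ are friends, a swap along $yz$ joins the corresponding components. The claim follows because $G$ is connected.

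This proves (b). For (a), take a sequence of swaps along $X_1$ that achieves the prescribed placement. Whenever it uses $z_1z_2$, omit that swap and interchange the roles of $z_1$ and $z_2$ from then on. Since $(z_1\;z_2)$ is an automorphism of $X_0$, we obtain a valid sequence along $X_0$ with the same outcome outside $\{z_1,z_2\}$.
\end{proof}

\begin{lemma}\label{transport}
Suppose that $S$ is navigable, that $\sigma(S)$ has a base, and that two disjoint cores $T_1,T_2$ of $\sigma(S)$ stand on $N_S[x]$ for some hub $x$. Then $S$ is fluid.
\end{lemma}

\begin{proof}
Let $W$ be the set of people to be placed. By Lemma \ref{core}, there are disjoint cores $T_3,T_4$ that avoid $W\cup T_1\cup T_2$. Call the $O(d^{1/3})$ members of $W\cup T_1\cup\dots\cup T_4$ \emph{marked}. A \emph{step} is an application of Lemma \ref{local}(a) that moves one marked person to a position held by an unmarked person and leaves all other marked people where they were.

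Suppose that a set $L$ of marked people stands on $N_S[x]$ and contains two disjoint cores $T,T'$. Let $x'$ be a hub adjacent to $x$. We can carry $L$ to $N_S[x']$ by steps. First keep $T$ in place and use it to move the members of $L\setminus T$ to $N_S[x']$ one at a time. Then keep $T'$ in place and use it to fetch the members of $T$.

Start with $L=T_1\cup T_2$ and carry it along a walk through all hubs. At each hub $x$, add to $L$ the marked people on $N_S[x]$. At the end, $L$ contains all marked people. Now walk through all hubs again, using $T_3$ and $T_4$ as the two cores. When the prescribed position of some $p\in W\cap L$ lies in the current set $N_S[x]$, use Lemma \ref{local}(a) to rearrange $L$ within $N_S[x]$ so that $p$ stands there, keeping the marked people outside $L$ in place. Then remove $p$ from $L$. Later steps leave $p$ in place, so the walk ends with $W$ placed as required.
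\end{proof}

\begin{lemma}\label{maincomp}
All configurations in which $V(X)$ is fluid lie in the same component of $\FS(X,Y)$.
\end{lemma}

\begin{proof}
Take a set $P$ of $d+b+1$ people. By \eqref{basic}, any two people have at least $d-b-1\ge\eps d$ common friends in $P$. So $P$ is a base of $V(Y)$, and $Y$ contains four disjoint triangles. By Lemma \ref{core}, we can fix disjoint cores $T_1,T_2$ of $V(Y)$, each enlarged to contain two of these triangles. Fix a placement of $T_1\cup T_2$ on one closed neighborhood in $X$. Every configuration in which $V(X)$ is fluid is connected to one that extends this placement. It therefore suffices to connect each such extension $\sigma$ to $(u\;v)\circ\sigma$, for all people $u,v\notin T_1\cup T_2$.

The set $V(X)$ is navigable. Mark $T_1\cup T_2\cup\{u,v\}$ and collect these people on one closed neighborhood, as in the first walk of the previous proof. By Lemma \ref{local}(b), each step can be performed as a transposition of two positions. Such a transposition can be performed, and undone, regardless of how the people outside $T_1\cup T_2$ are arranged. Now exchange $u$ and $v$ by Lemma \ref{local}(b), and perform the same transpositions of positions in reverse order. The result is $(u\;v)\circ\sigma$.
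\end{proof}

\begin{definition}
A \emph{cluster} in $\sigma$ is a navigable, fluid set $S$ such that $\eps d/10\le|S|\le2d$ and $Y|_{\sigma(S)}$ is $r$-connected.
\end{definition}

\begin{lemma}\label{grow}
Let $S$ be a cluster in $\sigma$. Suppose that $S'\supseteq S$ is navigable and that every person on $S'\setminus S$ has at least $r$ friends in $\sigma(S)$. Then $S'$ is fluid. If $|S'|\le2d$, then $S'$ is a cluster.
\end{lemma}

\begin{proof}
The set $\sigma(S)$ is a base of $\sigma(S')$, so it contains two disjoint cores of $\sigma(S')$. Since $S$ is fluid, we can bring them to $N_S[x]$ for a hub $x$ of $S$. Then Lemma \ref{transport} shows that $S'$ is fluid. Finally, $Y|_{\sigma(S')}$ is $r$-connected.
\end{proof}

\subsection{Beginning of Main Proof}

Suppose that $\FS(X,Y)$ is disconnected. By Lemma \ref{maincomp}, it has a component $\mathcal C$ that contains no configuration in which $V(X)$ is fluid. Every cluster in a configuration of $\mathcal C$ has fewer than $d$ positions, since otherwise Lemma \ref{grow} applies with $S'=V(X)$.

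A \emph{system} is a configuration $\sigma\in\mathcal C$ together with a possibly empty sequence $S_1,\dots,S_m$ of disjoint clusters in $\sigma$. It is \emph{optimal} if $(|S_1|,\dots,|S_m|,0,0,\dots)$ is lexicographically largest among all systems. Fix any optimal system, and write
\[w_i=|S_i|,\qquad P_i=\sigma(S_i),\qquad U_i=V(X)\setminus(S_1\cup\dots\cup S_i).\]
Clusters can be reordered, so $w_1\ge\dots\ge w_m$. We record two further consequences of optimality.

\begin{itemize}
\item[(O1)] Let $\tau$ arise from $\sigma$ by swaps inside $U_i$. There is no $Z\subseteq U_i$ with $1\le|Z|\le d$ such that $S_i\cup Z$ is navigable and every member of $\tau(Z)$ has at least $r$ friends in $P_i$.
\item[(O2)] Suppose that each of $S_1,\dots,S_h$ consists entirely of hubs, and that a person $q$ can be brought to $z\in U_h$ by swaps inside $U_h$. Let $J$ be the set of $j\le h$ for which $S_j$ meets $N(z)$. Then $q$ has fewer than $r$ friends in each $P_j$ with $j\in J$, and at most $\xi$ friends in their union.
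\end{itemize}

If (O1) failed, then by Lemma \ref{grow} the clusters $S_1,\dots,S_{i-1},S_i\cup Z$ in $\tau$ would form a better system. The first assertion of (O2) is (O1) with $Z=\{z\}$. It shows that $q$ has at least $w_j-r\ge\eps d/20$ strangers in $P_j$ for each $j\in J$. Hence $|J|\le20/\eps$, which gives the second assertion.

\begin{lemma}\label{mindeg}
For every $i$, we have $\delta(X|_{S_i})\ge\eps d/2$. In particular, $S_i$ consists entirely of hubs.
\end{lemma}

\begin{proof}
Let $i$ be the first index for which this fails, and let $z\in S_i$ have fewer than $\eps d/2$ neighbors in $S_i$. Fix a set $A$ of $d$ neighbors of $z$. Each $p\in P_i$ has at least $\eps d$ friends in $\sigma(A)$. Since $p$ can be brought to $z$ inside $S_i$, (O2) shows that at most $\xi$ of these are in $P_1\cup\dots\cup P_{i-1}$. So $p$ has at least $\eps d/4$ friends in $\sigma(A\cap U_i)$.

Let $Z$ be the set of positions in $A\cap U_i$ whose occupant has at least $r$ friends in $P_i$. Double counting gives $w_i\eps d/4\le|Z|w_i+dr$, so
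\[|Z|\ge\eps d/4-10r/\eps\ge\sqrt d.\]
Thus $z$ is a hub of $S_i\cup Z$, and this set is navigable. This contradicts (O1).
\end{proof}

\begin{lemma}
The clusters $S_1,\dots,S_m$ partition $V(X)$.
\end{lemma}

\begin{proof}
Suppose that $x\in U_m$. Let $A$ consist of $x$ and $d$ of its neighbors, and let $K$ be the component of $Y|_{\sigma(A\cap U_m)}$ that contains $\sigma(x)$. Any $q\in V(K)$ can be brought to $x$ by swaps inside $A\cap U_m$: take a path $\sigma(x)=q_0,q_1,\dots,q_s=q$ in $K$ and swap $q_0q_1$, then $q_1q_2$, and so on. By (O2), it follows that $\delta(K)\ge\eps d-\xi\ge\eps d/2$.

By Theorem \ref{mader}, some $P\subseteq V(K)$ induces an $\lceil\eps d/10\rceil$-connected graph. Bring a member of $P$ to $x$ as above, and let $S\subseteq A\cap U_m$ be the set of positions now held by $P$. Then $x$ is a hub of $S$ and $S=N_S[x]$. The set $P$ is a base of itself, so $S$ is fluid by Lemmas \ref{core} and \ref{transport}. Hence $S$ is a cluster that can be appended to the system, contradicting optimality.
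\end{proof}

\subsection{On the Edges Between Clusters}

Since $w_1<d<n$, we have $m\ge2$. Let $R$ be the graph on $\{1,\dots,m\}$ in which distinct $i,j$ are adjacent when $X$ has an edge between $S_i$ and $S_j$. Let $e_{ij}$ be the number of edges of $Y$ between $P_i$ and $P_j$, and put $g=d-b-\xi\ge\eps d/2$.

\begin{lemma}\label{quotient}
Every optimal system has the following properties.
\begin{itemize}
\item[\textup{(a)}] $w(N(i))\le b+\xi$ for all $i$.
\item[\textup{(b)}] Distinct $i,j$ are adjacent in $R$ if and only if $e_{ij}<r\min(w_i,w_j)$.
\item[\textup{(c)}] If $ij\in E(R)$, every position of $S_i$ has at least $g+w_j-w_i$ neighbors in $S_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $ij\in E(R)$ with $i<j$. Every member of $P_j$ can be brought, inside $S_j$, to a position with a neighbor in $S_i$. By (O2), $e_{ij}<rw_j=r\min(w_i,w_j)$. This is one direction of (b).

Now fix any $i$. For each $j\in N(i)$, a member of $P_i$ has on average more than $w_j-r\ge\eps d/20$ strangers in $P_j$. Hence $|N(i)|\le20/\eps$, and a member of $P_i$ has on average at least $w(N(i))-\xi$ strangers in the union of these sets $P_j$. This proves (a).

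If $j\notin N[i]$ and $w_i\le w_j$, then counting also the strangers in $P_j$ gives
\[b\ge w(N(i))-\xi+w_j-e_{ij}/w_i\ge w(N[i])-\xi-e_{ij}/w_i\ge d-\xi-e_{ij}/w_i.\]
So $e_{ij}\ge gw_i>rw_i$, which completes (b). Finally, if $ij\in E(R)$, then by (a) a position of $S_i$ has at most $w_i+b+\xi-w_j$ neighbors outside $S_j$. This gives (c).
\end{proof}

\subsection{Endgame}

By Lemma \ref{quotient}(b), the graph $R$ is determined by the sets of people $P_1,\dots,P_m$. We exploit this by changing the sets $S_i$ while keeping the sets $P_i$.

\begin{lemma}\label{twins}
If $ij\in E(R)$ and $N[i]\ne N[j]$, then $e_{ij}=0$.
\end{lemma}

\begin{proof}
We first show that, after possibly interchanging $i$ and $j$, there are an index $l\in N[i]\setminus N[j]$ and a set $Z\subseteq S_i$ such that every position of $Z$ has a neighbor in $S_l$ and $X$ has $\Omega(d^2)$ edges between $Z$ and $S_j$. For this purpose, assume that $w_i\le w_j$.

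\smallskip\noindent
\textbf{Case I:} There is $l\in N[i]\setminus N[j]$. Let $Z$ be the set of positions of $S_i$ with a neighbor in $S_l$. By Lemma \ref{quotient}(c), $Z=S_i$ if $w_i\le w_l$, and $|Z|\ge g$ otherwise. Also by (c), each position of $Z$ has at least $g$ neighbors in $S_j$.

\smallskip\noindent
\textbf{Case II:} $N[i]\subsetneq N[j]$. Take $l\in N[j]\setminus N[i]$ and $z\in S_l$, and let $Z=N(z)\cap S_j$. By (c), $|Z|\ge g+w_j-w_l$. A position of $S_i$ has at most $w(N(j))-w_l$ neighbors outside $S_j$, so by (a) it has at least $g+w_l$ neighbors in $S_j$. At least $2g$ of them lie in $Z$. Now interchange $i$ and $j$.

\smallskip
Next, each $X|_{S_h}$ has $O(1)$ cut vertices. Indeed, this graph is connected, has fewer than $d$ vertices, and has minimum degree at least $\eps d/2$. So it has diameter $O(1)$ and $O(1)$ end-blocks. Choose a non-cut vertex in each end-block and a shortest path between each pair of chosen vertices. Every cut vertex separates some such pair and therefore lies on one of these paths.

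Delete the cut vertices of $X|_{S_i}$ and $X|_{S_j}$ from the bipartite graph between $Z$ and $S_j$. There remain $\Omega(d^2)$ edges on fewer than $2d$ vertices, so some remaining edge $xy$, with $x\in Z$ and $y\in S_j$, lies on a cycle. Thus $x$ has a second neighbor in $S_j$ and $y$ has a second neighbor in $S_i$. By Lemma \ref{mindeg}, the sets
\[S_i'=(S_i\setminus\{x\})\cup\{y\},\qquad S_j'=(S_j\setminus\{y\})\cup\{x\}\]
are navigable.

Suppose that $p\in P_i$ and $q\in P_j$ are friends. By swaps inside $S_i$, bring $p$ to $x$, and simultaneously bring two disjoint cores of $P_i$ that avoid $p$ to $N_{S_i}[x_0]\setminus\{x\}$ for some $x_0\in S_i\setminus\{x\}$. Do the same in $S_j$ with $q$ and $y$. Then swap $p$ and $q$. Now $P_i$ stands on $S_i'$ and $P_j$ stands on $S_j'$, and both sets are clusters by Lemma \ref{transport}.

Together with the other clusters, they form an optimal system with the same sets $P_1,\dots,P_m$, and hence with the same graph $R$. But $x\in S_j'$ has a neighbor in $S_l$, whereas $jl\notin E(R)$. This is a contradiction.
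\end{proof}

To finish the proof of Theorem \ref{structure}, call $i$ and $j$ equivalent if $N[i]=N[j]$. Merge the sets $S_i$, and likewise the sets $P_i$, over each equivalence class. If $R$ has an edge between two different classes, then it has all edges between them, so by Lemma \ref{twins} there is no edge of $Y$ between the corresponding sets of people. We thus obtain a frozen partition, provided that there are at least two classes.

If there were only one class, $R$ would be complete. Lemma \ref{quotient}(a) would then give $n/2\le n-w_m\le b+\xi$, so $n\le2b+2\xi<b+d$. This contradicts \eqref{basic}. \qed

\section{Upper Bounds: Theorem \ref{main}}

In this section we show that $(\delta_1,\delta_2)$ is forcing when (A) and (B) are false. We first study which graphs can have an $(n,a,b)$-weighting.

\subsection{Weightings of Cycles and of $F$}

\begin{lemma}\label{cycle}
If the cycle $C_k$ has an $(n,a,b)$-weighting, then $ka\le3n$, $2n\le kb$, and neither \textup{(E1)} nor \textup{(E2)} holds.
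\end{lemma}

\begin{proof}
The inequalities follow by summing the constraints. If $2n=kb$, then $w_{i-1}+w_{i+1}=b$ for all $i$, so the weights have period $4$. If also $k\equiv2\pmod4$, they have period $2$, and $b$ is even. This rules out (E1).

If $2a=3b-1$, write $b=2t+1$ and $a=3t+1$. Every weight is at least $a-b=t$, and hence at most $b-t=t+1$. Two vertices of weight $t+1$ have no common neighbor. So $N[i]$ has weight $a+1$ if it contains two consecutive vertices of weight $t+1$, and weight $a$ otherwise. Each such consecutive pair lies in two closed neighborhoods, so $3n-ka$ is even.
\end{proof}

\begin{lemma}\label{F}
If $F$ has an $(n,a,b)$-weighting, then $n\ge3a-2\lfloor2b/3\rfloor$.
\end{lemma}

\begin{proof}
Let $x$ be the weight of the center, $y_1,y_2,y_3$ those of the middle vertices, and $z_1,z_2,z_3$ those of the corresponding triangle vertices. Put $z=\max z_i$. We have
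\[y_i\ge a-x-z_i\qquad\text{and}\qquad y_i\ge a-z_1-z_2-z_3.\]
Using the first bound three times gives $n\ge3a-2x\ge3a-2(b-z)$. Using the first once and the second twice gives $n\ge3a-4z$. Finally, $\min(b-z,2z)$ is an integer that is at most $2b/3$.
\end{proof}

\subsection{Weightings of Other Graphs}

\begin{proposition}\label{classify}
Suppose that $4a>5b$ and $n>2b$. Let $R$ be a connected graph on at least two vertices that has no twins, is not a cycle, and has an $(n,a,b)$-weighting. Then $3a\le4b$. Moreover, consider the ranges
\[\textup{(I)}\ \ \tfrac52b<n<2a,\qquad\textup{(II)}\ \ 3b\le n<\tfrac73a,\qquad\textup{(III)}\ \ \tfrac72b<n<\tfrac83a.\]
In range \textup{(I)} we have $R\cong F$. Ranges \textup{(II)} and \textup{(III)} are impossible.
\end{proposition}

\begin{proof}
We do not use integrality of the weights, so we rescale the weights and $n,a,b$ to have $b=3$. Write $a=4-\eta$ and $\gamma=a-b=1-\eta$. Then $\eta<1/4$, and $3a\le4b$ means $\eta\ge0$. Range (II) implies $\eta<1/7$, and range (III) implies $\eta<1/16$. In range (I) any two closed neighborhoods meet, so $R$ has diameter at most two.

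Every weight is at least $\gamma>3/4$, so all degrees are at most three. Call a vertex \emph{cubic} if it has degree three, and \emph{light} if it has a cubic neighbor. A light vertex weighs at most $3-2\gamma=1+2\eta$. Since $R$ has no twins, it is not a star. Thus every vertex has a neighbor of degree at least two and weighs at most $2+\eta$.

\medskip\noindent
\textbf{Case 1: $R$ has a leaf $v_1$.} Let $v_2$ be its neighbor. Since $n>6$, the sets $N(v_1)$ and $N(v_2)$ do not cover $R$, so there is an induced path $v_1v_2v_3v_4$. Write $w_i$ for the weight of $v_i$. Then
\[6\ge w(N(v_2))+w(N(v_3))\ge(w_1+w_2)+w_3+w_4\ge a+2\gamma=6-3\eta.\]
Hence $\eta\ge0$ and $w_4\le1+2\eta$. Also, $v_2$ and $v_3$ have no further neighbors, since $a+3\gamma>6$. The vertices $v_1,v_4$ are therefore at distance three, which excludes (I). Let $A=N(v_4)\setminus\{v_3\}$, and let $B$ be the set of vertices outside $A\cup\{v_1,\dots,v_4\}$. Then $n-w(B)\le6+w(A)\le8+\eta$.

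In range (II) there is thus a vertex $u\in B$. As $N[u]$ avoids $v_1,\dots,v_4$, we get $n\ge2a+2\gamma>7a/3$, a contradiction.

In range (III) we have $w(B)>5/2-\eta$ and
\begin{equation}\label{AB}
w(A\cup B)<\tfrac83a-a-2\gamma=\tfrac{14+\eta}{3}<5\gamma,
\end{equation}
so $|A|+|B|\le4$. Every $u\in B$ has a neighbor in $A$, since otherwise $N[u]$, $N[v_1]$, $N[v_4]$ are disjoint and $n\ge3a$. No vertex of $A$ is adjacent to all of $B$, since $w_4+w(B)>3$. Therefore $|A|=|B|=2$, and the edges between $A$ and $B$ form a perfect matching. If the two vertices of $A$ are adjacent, then both vertices of $B$ are light and $w(B)\le2+4\eta<5/2-\eta$. If they are not adjacent, their closed neighborhoods give $w(A\cup B)\ge2a-2w_4\ge6\gamma$, contrary to \eqref{AB}. So (III) is impossible too.

\medskip\noindent
\textbf{Case 2: $R$ has no leaf.} Let $R$ have $m$ vertices, of which $c$ are cubic and $e$ have degree two. Since $R$ is not a cycle, $c$ is positive and even. In particular $3\gamma\le3$, so $\eta\ge0$. Let $\omega$ be the total weight of the vertices of degree two. Summing the constraints gives
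\begin{equation}\label{sums}
3m\ge3n-\omega\ge2n+c\gamma,\qquad ma\le4n-\omega.
\end{equation}

Write $\Theta(l_1,l_2,l_3)$ for the graph in which two vertices $v,v'$ are joined by three internally disjoint paths with $l_1,l_2,l_3$ inner vertices. If $c=2$ and $m\le9$, then $R$ has this form. Indeed, the alternative is two disjoint cycles joined by a path, and both cycles would have length at least five because $R$ has no twins. At most one $l_i$ equals $0$, and at most one equals $1$.

\smallskip\noindent
\emph{2.1) Range (I).} By \eqref{sums}, either $m=7$, or $m=6$ and $c=2$. In the latter case $R$ is $\Theta(0,1,3)$ or $\Theta(0,2,2)$, and both have diameter three. So $m=7$ and $e$ is odd. If $e=1$, then $\omega\le1+2\eta<3/2$, and \eqref{sums} gives $n<15/2$. Hence $e\ge3$.

Take a vertex $u$ of degree two, with neighbors $p,q$. Since the diameter is two, $N(p)=\{u,p_1,p_2\}$ and $N(q)=\{u,q_1,q_2\}$, where $p_1,p_2,q_1,q_2$ are the remaining four vertices. Within these four, each $p_i$ is joined to each $q_j$ by a path of length at most two. So they induce a connected graph of maximum degree at most two, which is not a cycle because $e\ge3$. It is therefore a path, and its ends cannot be some $p_i$ and some $q_j$. Up to symmetry it is $p_1q_1q_2p_2$, and $R\cong F$.

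\smallskip\noindent
\emph{2.2) Ranges (II) and (III).} Now $3(1+2\eta)<a$, so
\begin{equation}\label{light}
\text{every light vertex of degree two has a neighbor that is not light.}
\end{equation}
Call a cubic vertex \emph{free} if it is not light, that is, if its three neighbors have degree two.

If $e=0$, then $m$ is even and $n\le m\le4n/a$. This is impossible, as it gives $9\le m<28/3$ in (II) and $21/2<m<32/3$ in (III). If $e\in\{1,2\}$, all vertices are light, contrary to \eqref{light}. If $e=3$, then $m$ is odd and at least two vertices of degree two are light, so $3\gamma\le\omega\le4+5\eta$. In (II), \eqref{sums} gives $m\ge9$ and then $\omega<a/3<3\gamma$. In (III), it gives $m\ge11>4n/a$. Both are contradictions. Hence $e\ge4$, so $\omega\ge4\gamma>2a/3$, and \eqref{sums} gives $m\le9$.

We claim that two vertices of degree two have disjoint closed neighborhoods. Suppose not.
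\begin{itemize}
\item Suppose that some vertex of degree two is not light. All vertices of degree two are within distance two of it, so they induce a path $u_1\dots u_e$. Since $N[u_1]$ meets $N[u_4]$, we have $e=4$, and $u_1,u_4$ have a common cubic neighbor. Deleting the resulting $5$-cycle leaves a graph with one vertex of degree two and all others of degree three. Such a graph has at least five vertices, contrary to $m\le9$.
\item Otherwise, by \eqref{light}, each vertex of degree two has a free neighbor. As $e\ge4$, there are two free vertices $f,f'$. They have at most one common neighbor, since two would be twins. Take $p\in N(f)\setminus N(f')$ and distinct $q_1,q_2\in N(f')\setminus N(f)$. Let $y\ne f$ be the other neighbor of $p$. Since $N[p]$ meets $N[q_1]$ and $N[q_2]$, both of these sets contain $y$. They also contain $f'\ne y$, so $q_1$ and $q_2$ are twins.
\end{itemize}
This proves the claim, and so $n\ge2a+(m-6)\gamma$. Since $3\gamma>2a/3$, we get $m\le7$ in (II) and $m\le8$ in (III). Now \eqref{sums} forces $c=2$, with $m=7$ in (II) and $m=8$ in (III). Thus $R=\Theta(l_1,l_2,l_3)$. By \eqref{light}, if one $l_i$ is $0$, then the other two are at least $3$.

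In (II), this leaves only $\Theta(1,2,2)$. The open neighborhoods of $v$, $v'$, and their common neighbor cover this graph and overlap, so $n<9$, a contradiction.

In (III), it leaves three graphs. Each is covered by the open neighborhoods of $v$, $v'$, and two vertices of degree two:
\begin{itemize}
\item in $\Theta(0,3,3)$, take the two neighbors of $v$ other than $v'$;
\item in $\Theta(1,2,3)$, take the neighbors of $v$ on the first and third paths;
\item in $\Theta(2,2,2)$, take the two inner vertices of one path.
\end{itemize}
The sizes of the four neighborhoods sum to $10=m+2$. Hence $n\le12-2\gamma<21/2$, again a contradiction.
\end{proof}

\subsection{Endgame}

Let $\delta_1,\delta_2,a,b$ be as in Theorem \ref{main}, and suppose that (A) and (B) are false. Since $\delta_1\le\delta_2$, we have $n\ge a+b$.

We claim that either $3a>4b$ or one of (I), (II), (III) holds. Suppose that $3a\le4b$, and let $k=\lfloor3n/a\rfloor$. Then $k\ge5$, because $3n\ge3a+3b>5a$. Exception (E2) does not hold, since together with $3a\le4b$ it would force $a\le4$. As (A) is false, either $2n>kb$ or (E1) holds. In both cases
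\[3kb\le6n<2(k+1)a\le\tfrac83(k+1)b,\]
so $k\le7$. Since (E1) is now possible only for $k=6$, the values $k=5,6,7$ give (I), (II), (III) respectively.

Each alternative in the claim implies $4a>5b$. Therefore $n>2b$ and
\[\delta_1+\delta_2-n=a-b-2>a/5-2\ge\delta_1/6.\]
Suppose that $X,Y$ are connected, that $\delta(X)\ge\delta_1$ and $\delta(Y)\ge\delta_2$, and that $\FS(X,Y)$ is disconnected. Theorem \ref{structure} with $\eps=1/6$ gives a frozen partition. Join $i$ and $j$ when $X$ has an edge between $S_i$ and $S_j$, and put $w_i=|S_i|$. The degree of a position in $S_i$ shows that $w(N[i])\ge a$, and the strangers of a person in $P_i$ show that $w(N(i))\le b$. So some connected graph on at least two vertices has an $(n,a,b)$-weighting.

Let $R$ be such a graph with the fewest vertices. It is not $K_2$, because $n>2b$. It has no twins, since we could delete one twin and add its weight to the other. If $R$ is a cycle, its length is thus at least five, and Lemma \ref{cycle} gives (A). Otherwise, the claim and Proposition \ref{classify} show that (I) holds and $R\cong F$, and Lemma \ref{F} gives (B). Either conclusion is a contradiction, so $(\delta_1,\delta_2)$ is forcing. \qed

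\section{Lower Bounds: Theorem \ref{main}}

It remains to show that $(\delta_1,\delta_2)$ is not forcing when (A) or (B) holds. Asymptotically, these cases are due to \cite{ADK,Ban} and \cite{Maw} respectively; here we choose the weights exactly.

Suppose that $R$ is $F$ or a cycle of length at least five, and that it has an $(n,a,b)$-weighting. Form $X$ by replacing each vertex $i$ with a clique of size $w_i$ and each edge with a complete bipartite graph. Form $Y$ in the same way from the complement of $R$. Both graphs are connected, $\delta(X)\ge a-1=\delta_1$, and $\delta(Y)\ge n-1-b=\delta_2$. The cliques form a frozen partition. So it suffices to find a weighting.

\begin{lemma}
If $k$ is as in \textup{(A)}, then $C_k$ has an $(n,a,b)$-weighting.
\end{lemma}

\begin{proof}
If $n\le k\lfloor b/2\rfloor$, take $w_i=\lfloor(i+1)n/k\rfloor-\lfloor in/k\rfloor$. These weights are positive and at most $\lfloor b/2\rfloor$, and any three consecutive ones sum to at least $\lfloor3n/k\rfloor\ge a$.

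Otherwise $b=2t+1$ and $n=kt+j$ with $0<j\le k/2$. The inequalities in (A) give $2a\le3b$, so $a\le3t+1$. We give weight $t+1$ to $j$ vertices, no two at distance two, and weight $t$ to the rest.

If $a\le3t$, any such choice works. The pairs at distance two form one $k$-cycle when $k$ is odd and two $(k/2)$-cycles when $k$ is even. So a choice exists unless $j=k/2$ is odd, which is (E1).

If $a=3t+1$, then $3j-k=3n-ka$ is nonnegative, and it is even because (E2) fails. Arrange $k-2j$ blocks $(t+1,t,t)$ and $(3j-k)/2$ blocks $(t+1,t+1,t,t)$ around the cycle. This gives $k$ weights with sum $n$ that satisfy both constraints.
\end{proof}

\begin{lemma}
If \textup{(B)} holds, then $F$ has an $(n,a,b)$-weighting.
\end{lemma}

\begin{proof}
Give the center weight $x=\lfloor2b/3\rfloor$ and each triangle vertex weight $z=b-x=\lceil b/3\rceil$. Split $n-x-3z$ as evenly as possible into the middle weights $y_1,y_2,y_3$. By (B), $3a-2x\le n<2a$. So $a<2x$, which shows that $b$ is large and that $n<4x$. These bounds on $n$ give $3(a-b)\le y_1+y_2+y_3<3(x-z)$. Since also $4a>5b$, we have
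\[b/4<a-b\le y_i\le x-z\le b/3.\]
The open neighborhoods weigh $y_1+y_2+y_3$, $x+z$, and $y_i+2z$, each at most $b$. The closed neighborhoods of the middle and triangle vertices weigh at least $b+y_i\ge a$. That of the center weighs at least $x+3(a-b)=a+2(a-b)-z\ge a$, because $2(a-b)>b/2\ge z$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Future Work}

What remains of Problem \ref{prob} is the case of bounded minimum degree, where obstructions other than frozen partitions occur.

\begin{problem}
Find the least $\delta_0$ for which Theorem \ref{main} holds, and list the exceptions below it.
\end{problem}

Theorem \ref{structure} becomes false if its hypothesis is weakened to $\delta_1+\delta_2\ge n$. Indeed, for $X=Y=K_{n/2,n/2}$ the graph $\FS(X,Y)$ is disconnected by parity. There is no frozen partition, since any person can be moved to any position. We do not know how much of the term $\eps\delta_1$ is needed.

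\begin{problem}
Is there a constant $c$ such that, for connected $n$-vertex graphs with $\delta(X)+\delta(Y)\ge n+c$, the graph $\FS(X,Y)$ is disconnected only if $(X,Y)$ has a frozen partition?
\end{problem}

\end{document}
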